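\documentclass[10pt]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\caO}{\mathcal{O}}
\DeclareMathOperator{\Cliff}{Cliff}

\begin{document}

\title{A short proof of the Clifford index bound for fibred surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the inequality $q_f \leq g-c_f$ of Barja, Gonz\'alez-Alonso and Naranjo, which bounds the relative irregularity of a non-isotrivial fibration by means of its genus and Clifford index. Two differentiations along a single fibre replace the construction and study of a supporting divisor for the whole family.
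\end{abstract}

\section{Introduction}

When a surface is fibred over a curve, the holomorphic 1-forms that do not come from the base give a fixed part in the Jacobians of the fibres. A basic question is how large this part can be if the fibres vary in moduli. In this note we give an elementary proof of the known bound in terms of the Clifford index.

Let $f: S \to B$ be a fibration of a surface over a curve, with smooth fibres of genus $g \geq 2$, and let $q_f = q(S)-g(B)$ be its {\em relative irregularity}. One says that $f$ is {\em isotrivial} when its smooth fibres are all isomorphic, and {\em trivial} when it is birational to the projection of a product. By a result of Beauville \cite{Beau-App}, $q_f \leq g$, with equality exactly for trivial fibrations. For non-isotrivial ones, Xiao \cite{Xiao-slope} obtained $q_f \leq \frac{5g+1}{6}$. The sharper inequality
\begin{equation} \label{ineq-Xiao}
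q_f \leq \frac{g+1}{2}
\end{equation}
holds for a non-trivial fibration if the base is $\mP^1$ (Xiao \cite{Xiao-P1}) or if the fibration is isotrivial (Serrano \cite{Ser}). Xiao expected it to hold for all non-trivial fibrations, but Pirola \cite{Pir}, and later Albano and Pirola \cite{AP}, found examples with $q_f = \frac{g}{2}+1$. The expectation now takes the following form \cite{BGN}.

\begin{conj}[modified Xiao's conjecture] \label{conj}
Every non-trivial fibration satisfies $q_f \leq \left\lceil \frac{g+1}{2} \right\rceil$.
\end{conj}

Denote by $c_f$ the Clifford index of a general fibre. The result we reprove is the following.

\begin{thm}[Barja, Gonz\'alez-Alonso and Naranjo \cite{BGN}] \label{main-thm}
Every non-isotrivial fibration $f: S \to B$ of genus $g \geq 2$ satisfies
\[
q_f \leq g-c_f.
\]
\end{thm}

Together with Serrano's result, it gives

\begin{cor}[\cite{BGN}]
Conjecture \ref{conj} holds whenever $c_f$ takes its largest value $\left\lfloor \frac{g-1}{2} \right\rfloor$.
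\end{cor}

We know of three proofs of Theorem \ref{main-thm}. In each of them, the failure of (\ref{ineq-Xiao}) yields a divisor supporting the Kodaira-Spencer class on every general fibre. These divisors are glued into a family, and the hard case is the one in which they are rigid. The first proof in \cite{BGN} uses the global adjoint map of Gonz\'alez-Alonso \cite{GA}, stable reduction, and the structure theorem of \cite{GA}, which rests on the Castelnuovo-de Franchis theorem. The second one (\cite{BGN}, Section 4) handles the rigid case by the Volumetric Theorem of Pirola and Zucconi \cite{PZ}. The third is due to Gonz\'alez-Alonso, Stoppino and Torelli \cite{GST}, who extend the bound to the rank of the flat unitary summand of $f_*\omega_{S/B}$. They construct a minimal supporting divisor over a disc, lift a line bundle to $\Omega^1_S$ by means of relative Ext sheaves, and prove a Castelnuovo-de Franchis theorem for tubular surfaces.

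Our observation is that nothing has to be glued. The ratio of two 1-forms of $S$, taken along the fibres, is a rational function on $S$ which does not change when forms from the base are added to them. We use such ratios to write down, at the outset, a rational 2-form that is non-zero if $f$ is non-isotrivial and violates (\ref{ineq-Xiao}). We then pick one fibre along which this form does not vanish. On that fibre the hard case is excluded by applying twice a one-line computation (Lemma \ref{lem-key}). No base change, family of divisors or deformation theory appears, and none of the theorems in the previous paragraph is needed. In the last section we check that the same proof gives the extension in \cite{GST}.

Several ingredients are borrowed, although we include their proofs. Lemma \ref{lem-bundle} joins a standard dimension count (see Paranjape and Ramanan \cite{PR}; its role is played in \cite{GA} by the vanishing of an adjoint image in the sense of Collino and Pirola \cite{CP}) to the count of sections in Pirola's proof of a theorem of Ginensky (\cite{Gin}; \cite{BGN}, Theorem 2.4). A related infinitesimal statement is in \cite{CFP}, Section 5. Differentiating the ratio of two closed forms is the classical idea of Castelnuovo and de Franchis (\cite{Beau-book}, Chapter X), also used in \cite{GST} and \cite{PT}, and we apply Riemann-Hurwitz as in \cite{BGN}. What we add is the use of relative ratios to carry out that differentiation on one fibre.

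\medskip

\textbf{Basic assumptions and notation:} We work over $\mC$. A {\em fibration} is a surjective morphism with connected fibres from a smooth projective surface to a smooth projective curve. Let $j: C \hookrightarrow S$ be a smooth fibre, and $\alpha$ a rational $k$-form on $S$ with no pole along $C$. We distinguish the {\em pull-back} $j^*\alpha$, which is a form on $C$, from the {\em restriction} $\alpha_{|C}$, which is a rational section of the vector bundle $\Omega^k_{S|C} = \Omega^k_S \otimes \caO_C$. We say that $\alpha$ {\em vanishes along} $C$ if $\alpha_{|C}=0$.

\section{Preliminaries}

We need one lemma about bundles on a curve and one about closed forms on a surface.

\subsection{Bundles on curves}

Let $C$ be a smooth projective curve of genus $g \geq 2$. The Clifford index of a line bundle $L$ on $C$ is
\begin{equation} \label{eq-Cliff}
\Cliff(L) = \deg L - 2h^0(L)+2 = g+1-h^0(L)-h^0\left(\omega_C \otimes L^{\vee}\right),
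\end{equation}
the second equality being Riemann-Roch. The Clifford index $\Cliff(C)$ is the minimum of these numbers over all $L$ with $h^0(L) \geq 2$ and $h^0(\omega_C \otimes L^{\vee}) \geq 2$. As usual, it is set to be $0$ in genus 2, and $1$ for non-hyperelliptic curves of genus 3, where there is no such $L$. Since every curve has a pencil of degree at most $\left\lfloor \frac{g+3}{2} \right\rfloor$ (\cite{ACGH}, Chapter V), one has the classical bound
\begin{equation} \label{ineq-BN}
\Cliff(C) \leq \frac{g-1}{2}.
\end{equation}

\begin{lem} \label{lem-bundle}
Let $E$ be a rank-two vector bundle on $C$ with $\det E \cong \omega_C$, and let $W \subseteq H^0(E)$ be a subspace of dimension $q+1$, where $q > \frac{g+1}{2}$. Then either $q \leq g-\Cliff(C)$, or there is a line subbundle $L \subset E$ such that $H^0(L)$ contains a hyperplane of $W$.
\end{lem}

\begin{proof}
The Grassmannian $G(2,W) \subseteq \mP\left(\bigwedge^2 W\right)$ has dimension $2q-2 \geq g$, while the kernel of $\bigwedge^2 W \to H^0(\omega_C)$ is defined by $g$ linear equations. So there are linearly independent $s_1,s_2 \in W$ with $s_1 \wedge s_2 = 0$ in $H^0(\omega_C)$. They are sections of a line subbundle $L \subset E$, and we have an exact sequence
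\[
0 \longrightarrow W \cap H^0(L) \longrightarrow W \longrightarrow H^0(E/L) \cong H^0\left(\omega_C \otimes L^{\vee}\right).
\]
In particular $h^0(L) \geq 2$ and $h^0(L)+h^0(\omega_C \otimes L^{\vee}) \geq q+1$. If $H^0(L)$ contains no hyperplane of $W$, then also $h^0(\omega_C \otimes L^{\vee}) \geq 2$, and (\ref{eq-Cliff}) gives $\Cliff(C) \leq \Cliff(L) \leq g-q$.
\end{proof}

\subsection{Forms on fibred surfaces}

Let $f: S \to B$ be a fibration. Whenever a smooth fibre $C$ has been chosen, $t$ will be a rational function on $B$ with a simple zero at $f(C)$, regarded as a function on $S$. Then $t$ is a local equation of $C$, and we have the exact sequence of vector bundles
\begin{equation} \label{eq-conormal}
0 \longrightarrow \caO_C \stackrel{dt}{\longrightarrow} \Omega^1_{S|C} \stackrel{j^*}{\longrightarrow} \omega_C \longrightarrow 0.
\end{equation}

\begin{rmk} \label{rmk-forms}
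Let $\eta_1,\ldots,\eta_{q_f}$ be a basis of a complement of $f^*H^0(\omega_B)$ in $H^0(\Omega^1_S)$. These forms are closed because $S$ is projective, and their pull-backs to every smooth fibre are linearly independent. We recall the reason for this standard fact. For $\eta \in H^0(\Omega^1_S)$, the integral $\int_C \eta \wedge \overline{\eta}$ is the same for all smooth fibres $C$. So if $\eta$ pulls back to zero on one of them, it does on all, and $\eta = f^*\theta$ for a holomorphic form $\theta$ on the set of regular values. Finally, $\theta$ extends holomorphically to $B$, because its pull-back to the normalization of any curve in $S$ dominating $B$ extends holomorphically.
\end{rmk}

\begin{df} \label{df-ratio}
Let $\alpha,\beta$ be rational 1-forms on $S$ with $\alpha \wedge dt \neq 0$. Their {\em relative ratio} is the rational function
\[
[\beta:\alpha] = \frac{\beta \wedge dt}{\alpha \wedge dt}.
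\]
\end{df}

Any other non-constant rational function on $B$ in place of $t$ gives the same ratio, and adding multiples of $dt$ to $\alpha$ and $\beta$ does not change it either. If $\alpha$ and $\beta$ have no pole along a smooth fibre $C$ and $j^*\alpha \neq 0$, then $[\beta:\alpha]$ has no pole along $C$ and restricts to $j^*\beta/j^*\alpha$.

\begin{lem} \label{lem-key}
Let $\alpha,\beta$ be closed rational 1-forms with no pole along a smooth fibre $C$, suppose that $j^*\alpha \neq 0$, and let $h = [\beta:\alpha]$. If $\alpha \wedge \beta$ vanishes along $C$, then so does $dh \wedge \alpha$.
\end{lem}

\begin{proof}
Near a general point of $C$, the forms $\alpha$ and $dt$ are a frame of $\Omega^1_S$. In this frame the first coefficient of $\beta$ is $h$, and the second one vanishes on $C$ by hypothesis. Thus $\beta = h\,\alpha + tw\,dt$ with $w$ holomorphic, and
\[
0 = d\beta = dh \wedge \alpha + t\,dw \wedge dt. \qedhere
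\]
\end{proof}

\section{The Main Theorem}

We now put the two lemmas together. The first step tells us which fibre to look at, and the second one takes place on that fibre.

\begin{proof}[Proof of Theorem \ref{main-thm}]
Write $q=q_f$ and assume that $q > g-c_f$. Then (\ref{ineq-BN}) gives $q > \frac{g+1}{2}$, and in particular $q \geq 2$. Take $\eta_1,\ldots,\eta_q$ as in Remark \ref{rmk-forms}, and define rational functions on $S$ by
\[
u = [\eta_2:\eta_1], \qquad p_i = [\eta_i:du] \quad (i=1,\ldots,q).
\]
On every smooth fibre $C$, the function $u$ restricts to $j^*\eta_2/j^*\eta_1$, which is not constant. Hence $j^*du \neq 0$, the $p_i$ are well defined and have no pole along $C$, and
\begin{equation} \label{eq-pullback}
j^*\eta_i = j^*\left(p_i\,du\right).
\end{equation}

\medskip
\noindent Step 1: {\em There is an index $k$ such that $dp_k \wedge du \neq 0$.}

Otherwise every $p_i$ is algebraic over $\mC(u)$, so $\mC(u,p_1,\ldots,p_q)$ is the function field of a smooth projective curve $Y$. The rational map $S \dashrightarrow Y$ is defined outside a finite set. It therefore induces on each smooth fibre a morphism $\phi: C \to Y$, which is non-constant because $u$ is non-constant on $C$. By (\ref{eq-pullback}), the rational forms $p_i\,du$ of $Y$ pull back to linearly independent holomorphic forms on $C$. Since a pole would pull back to a pole, they are holomorphic on $Y$, and so $g(Y) \geq q$. Riemann-Hurwitz now gives
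\[
2g-2 \geq (2q-2)\deg\phi > (g-1)\deg\phi.
\]
Thus $\phi$ is an isomorphism for every smooth fibre, which is impossible because $f$ is not isotrivial.

\medskip
\noindent Step 2: {\em The contradiction on one fibre.}

A non-zero rational 2-form vanishes along only finitely many fibres. So we can fix a smooth fibre $C$, with $\Cliff(C)=c_f$, along which $dp_k \wedge du$ does not vanish. By (\ref{eq-conormal}), the bundle $E = \Omega^1_{S|C}$ has determinant $\omega_C$, and the restrictions of $dt,\eta_1,\ldots,\eta_q$ span a subspace $W \subseteq H^0(E)$ of dimension $q+1$. As $q > g-\Cliff(C)$, Lemma \ref{lem-bundle} provides a line subbundle $L \subset E$ such that $H^0(L)$ contains a hyperplane of $W$.

The nowhere vanishing section $dt_{|C}$ is not in this hyperplane, for it would trivialize $L$, whereas $h^0(L) \geq q \geq 2$. Hence there are constants $\lambda_i \in \mC$ such that the closed forms
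\[
\alpha_i = \eta_i - \lambda_i\,dt
\]
all restrict to sections of $L$. This correction does not affect relative ratios, so
\[
[\alpha_2:\alpha_1] = u \qquad \text{and} \qquad [\alpha_k:du] = p_k.
\]
Since $\alpha_1 \wedge \alpha_2$ vanishes along $C$, so does $du \wedge \alpha_1$, by Lemma \ref{lem-key}. As $\alpha_1$ restricts to a non-zero section of $L$, this means that $du$ restricts to a rational section of $L$. Therefore $du \wedge \alpha_k$ vanishes along $C$. Applying Lemma \ref{lem-key} again, now to the closed forms $du$ and $\alpha_k$, we find that $dp_k \wedge du$ vanishes along $C$. This contradicts the choice of $C$.
\end{proof}

\begin{rmk}
To compare with \cite{BGN}, write $L \cong \omega_C(-D)$ by means of (\ref{eq-conormal}). In the language of that paper, $D$ supports the first-order deformation of $C$, and the two alternatives in Lemma \ref{lem-bundle} play the roles of the movable and the rigid case. Here we never ask how $L$ and the $\lambda_i$ vary with the fibre: the functions $u$ and $p_k$ to be differentiated exist on $S$ before any choice is made.
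\end{rmk}

\section{A local version}

The compactness of the base is not essential in the argument above, provided the forms are assumed to be closed. We record the resulting statement, since it also gives the first inequality of \cite{GST}.

\begin{pro} \label{pro-local}
Let $f: S \to \Delta$ be a proper holomorphic submersion onto a disc, whose fibres are connected curves of genus $g \geq 2$, not all isomorphic. Suppose that $\eta_1,\ldots,\eta_q$ are closed holomorphic 1-forms on $S$ with linearly independent pull-backs to every fibre. Then $q \leq g-\Cliff(C)$ for all but countably many fibres $C$.
\end{pro}

\begin{proof}
By (\ref{ineq-BN}) we may assume that $q > \frac{g+1}{2}$. Definition \ref{df-ratio} and Lemma \ref{lem-key} apply equally to meromorphic forms, so we can define $u$ and the $p_i$ as before.

In Step 1, only the construction of $Y$ and $\phi$ has to be changed. Suppose that $dp_i \wedge du = 0$ for all $i$. Near a general point of any fibre $C$, the functions $(u,t)$ are coordinates in which the $p_i$ depend only on $u$. A polynomial in $u,p_1,\ldots,p_q$ that vanishes on $C$ thus vanishes on an open subset of $S$, hence on $S$. So restriction embeds the field $\mC(u,p_1,\ldots,p_q)$ in $\mC(C)$. This field is then the function field of a smooth projective curve $Y$, independent of $C$, and the embedding defines $\phi: C \to Y$.

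It follows as before that some $dp_k \wedge du$ is non-zero. It vanishes along at most countably many fibres, and Step 2 excludes $q > g-\Cliff(C)$ on all the others.
\end{proof}

\begin{cor}[Gonz\'alez-Alonso, Stoppino and Torelli \cite{GST}]
If $f: S \to B$ is a non-isotrivial fibration of genus $g \geq 2$, the rank $u_f$ of the flat unitary summand of $f_*\omega_{S/B}$ satisfies $u_f \leq g-c_f$.
\end{cor}

\begin{proof}
Take a disc $\Delta \subset B$ of regular values over which $f$ has a section. The fibres over $\Delta$ are not all isomorphic, because the moduli map is holomorphic and non-constant. By its construction (see \cite{GST}, Section 2.1), the flat unitary summand has a frame over $\Delta$ consisting of relative 1-forms with constant periods. Integrating one of them along the fibres, starting from the section, gives a multivalued holomorphic function on $f^{-1}(\Delta)$ whose branches differ by constants. Its differential is a closed holomorphic form inducing the given relative form (this lifting is due to Pirola and Torelli \cite{PT}). Now apply Proposition \ref{pro-local} with $q=u_f$.
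\end{proof}

\end{document}
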